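\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Orb}{\mathbb{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\git}{/\!/}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\newcommand{\cAff}{\mathrm{cAff}}
\DeclareMathOperator{\cSpec}{cSpec}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\holim}{holim}

\begin{document}

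\title{Quasi-flag manifolds and sphere bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berest, Liu and Ramadoss proved that the quasi-flag manifolds of a compact simply connected Lie group, and their homotopy quotients, are modelled rationally by coaffine stacks of quasi-invariants of the Weyl group. We give a short proof of this theorem. Cutting the edges of the moment graph at their midpoints produces a single double mapping cylinder, built from sphere bundles over $BT$. The Koszul models of these bundles turn the cylinder into the congruences that define quasi-invariants. The resulting equivalences are natural in the multiplicity and hold for every compact connected Lie group.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Fix a compact connected Lie group $G$ with maximal torus $T$, Weyl group $W$ and positive roots $\R_+$. Put $V=\pi_1(T)\otimes\Q$ and $S=\Q[V]$, with $V^*$ in degree $2$. By a theorem of Borel \cite{Bo}, the map $BT\to BG$ induces the inclusion $S^W\subseteq S$ on rational cohomology. Between these two rings lie the algebras of \emph{quasi-invariants} of Chalykh and Veselov \cite{CV},
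\[
Q_k(W)=\{f\in S\ :\ s_\alpha f\equiv f \bmod \alpha^{2k_\alpha}\ \text{ for all }\alpha\in\R_+\}.
\]
They are indexed by the poset $\M(W)$ of \emph{multiplicities}: families $(k_\alpha)$ of nonnegative integers in which $k_\alpha$ depends only on the conjugacy class of the reflection $s_\alpha$.

Berest and Ramadoss \cite{BR} asked for a topological realization of these algebras and found one for $SU(2)$. In higher rank, Berest, Liu and Ramadoss \cite{BLR} construct $G$-spaces $F_m^+$, the \emph{quasi-flag manifolds}, and compare them with three coaffine stacks $F^c_k(W)$, $V^c_k(W)$ and $\bU^c_k(W)$. The definitions are recalled in Sections~\ref{S2} and~\ref{S3}. Write
\[
X_m^+=EG\times_G F_m^+,\qquad \bX_m^+=EG\times_T F_m^+,
\]
and let $C^*_\Q$ denote the $\mathbb E_\infty$-algebra of rational cochains. Our purpose is to give a simpler proof of their main result, \cite[Theorem~6.4]{BLR}.

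\begin{theorem}\label{main}
For $m\in\M(W)$ and $k=\lfloor\frac{m+1}{2}\rfloor$, there are equivalences in $\cAff_\Q$
\begin{align*}
\cSpec C^*_\Q(F_m^+)&\simeq F_k^c(W),\\
\cSpec C^*_\Q(X_m^+)&\simeq V_k^c(W),\\
\cSpec C^*_\Q(\bX_m^+)&\simeq \bU_k^c(W).
\end{align*}
They are natural in $m$ and compatible with the maps $F_m^+\to\bX_m^+\to X_m^+\to BG$.
\end{theorem}

In \cite{BLR} the group $G$ is assumed to be simply connected. We do not need this assumption.

\subsection{Outline of the proof}
Suppose we are given a commutative dg algebra $C$ and, for each $\alpha\in\R_+$, a map $C\to C_\alpha$ to a commutative dg algebra with an action of $W_\alpha=\{1,s_\alpha\}$. Define
\begin{equation}\label{P}
P(C;\,C_\alpha)=\holim\Bigl\{\,C\longrightarrow\prod_{\alpha}C_\alpha\longleftarrow\prod_{\alpha}C_\alpha^{W_\alpha}\Bigr\}.
\end{equation}
Both sides of the second equivalence in Theorem~\ref{main} have this form. On the algebraic side, $C=S$ and $C_\alpha=S/(\alpha^{m_\alpha+1})$ (Proposition~\ref{alg}). On the topological side, $C$ is the algebra of forms on $BT$, and $C_\alpha$ is the algebra of forms on a sphere bundle over $BT$ with Euler class $\pm\alpha^{m_\alpha+1}$ (Proposition~\ref{top}). A Koszul complex with one generator maps quasi-isomorphically to both versions of $C_\alpha$ (Lemma~\ref{koszul}). The other two equivalences follow by base change.

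\subsection{Relation to earlier work}
The only earlier proof that we know is the one in \cite{BLR}. Its central step transports a homotopy colimit along a zig-zag of five functors and rests on S{\l}omi\'nska's cofinality theorem \cite[Theorem~6.1 and Appendix~C]{BLR}. The terms of the resulting diagram are then identified equivariantly with joins of homogeneous spaces, whose models are computed \cite[Proposition~6.2 and Lemma~6.5]{BLR}. The plus construction is controlled by a separate homology decomposition of $G/T$, obtained from a fibration whose fibre is a wedge of real projective planes \cite[Theorem~4.3]{BLR}.

Here the zig-zag and the cofinality theorem are replaced by listing the $W$-orbits of vertices, edges and half-edges of the moment graph. The equivariant identifications are replaced by averaging a form over $W_\alpha$, so we never need to determine how the reflection acts on a sphere. The homology decomposition is replaced by the case $m=0$ of the main computation.

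We take definitions from \cite{BLR} but use none of its results. Several ingredients should nevertheless be credited to it. The space $Z_m$ below and its description by joins occur in \cite[Lemma~5.12 and \S5.5]{BLR}, and for $m=0$ its edges are sorted into orbits in the proof of \cite[Lemma~4.8]{BLR}. The decomposition in Proposition~\ref{top} is equivalent to the one that \cite[Theorem~6.1]{BLR} yields. The first half of the proof of Proposition~\ref{alg} is the join computation of \cite[Theorem~2.4]{BLR}, in the shorter form of \cite[\S2.1]{BLR2}.

The remaining tools are classical. Cochain models of double mapping cylinders were used by Grove and Halperin \cite{GH}; see \cite{CGHM,AZ} for the case of Borel constructions. The square \eqref{pinch} is a pinching square in the sense of \cite{Fe}, and the Koszul model of an odd sphere bundle can be found in \cite[\S15]{FHT}.

\subsection{Notation and standard facts}
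Let $N$ be the normalizer of $T$, and let $N_\alpha\subseteq N$ be the preimage of $W_\alpha$. For a closed subgroup $L\subseteq G$ and an $L$-space $Y$, put $BL=EG/L$ and $Y_{hL}=EG\times_LY$. Thus $W$ acts freely on $BT$, with quotient $BN$. Homotopy colimits of spaces are given by the Bousfield--Kan formula. Cohomology has rational coefficients, and an \emph{algebra} is a commutative dg $\Q$-algebra. Up to quasi-isomorphism, algebras model $\mathbb E_\infty$-algebras over $\Q$. We use the following general facts.

\begin{enumerate}
\item[(S1)] The functor $\cSpec$ is an anti-equivalence from the $\infty$-category of \emph{coconnective} algebras, those with $H^{<0}=0$ and $H^0=\Q$, to $\cAff_\Q$ (\cite{To}, \cite[\S4.4]{Lu}). Hence colimits and fibre products in $\cAff_\Q$ are represented by homotopy limits and derived tensor products whenever these are coconnective. A pullback of algebras along a surjection is a homotopy pullback.

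\item[(S2)] Let $A(Y)$ be the algebra of polynomial forms on the singular complex of $Y$ (\cite{BG}, \cite[\S10]{FHT}). The functor $A$ models $C^*_\Q$. It takes homotopy colimits to homotopy limits and injections to surjections. For a finite regular covering $Y\to Y/H$ one has $A(Y/H)=A(Y)^H$.

\item[(S3)] (Borel \cite{Bo}.) The map $A(BG)\to A(BN)=A(BT)^W$ is a quasi-isomorphism.

\item[(S4)] (Eilenberg--Moore; see \cite[Theorem~15.3, Proposition~15.8]{FHT}.) Let $B'\to B$ be a map of simply connected spaces of finite rational type, and let $Y\to B$ be a fibration with path-connected fibre. Then the natural map $A(Y)\Lotimes_{A(B)}A(B')\to A(Y\times_BB')$ is an equivalence.

\item[(S5)] (Thomason; see \cite[\S26]{CS}.) For a diagram $D$ in a model category, indexed by the Grothendieck construction of a functor $\Phi\colon I\to\mathrm{Cat}$, there is a natural equivalence $\hocolim D\simeq\hocolim_{i\in I}\hocolim_{\Phi(i)}D$. We apply this to spaces over $BG$.
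\end{enumerate}

\section{Stacks of quasi-invariants}\label{S2}
This section recalls the three stacks and puts $V_k^c(W)$ in the form \eqref{P}.

\subsection{Definitions}
We follow \cite[\S\S3.2--3.3]{BLR}. Put $V^c=\cSpec S$, $H^c_\alpha=\cSpec S/(\alpha)$, and $V^c\git W'=\cSpec S^{W'}$ for a subgroup $W'\subseteq W$. The \emph{relative join} $Y*_ZY'$ is the pushout of $Y\leftarrow Y\times_ZY'\to Y'$ in $\cAff_\Q$. For each $\alpha$, define a tower of stacks over $V^c\git W_\alpha$ by
\[
V_0^c(W_\alpha)=V^c,\qquad V_{j+1}^c(W_\alpha)=V_j^c(W_\alpha)*_{V^c\git W_\alpha}H_\alpha^c .
\]
The stack $V_k^c(W)$ is the colimit of the star-shaped diagram formed by the maps $V^c\to V^c_{k_\alpha}(W_\alpha)$, $\alpha\in\R_+$. It lies over $V^c\git W$, and one sets
\begin{equation}\label{FU}
\bU_k^c(W)=V_k^c(W)\times_{V^c\git W}V^c,\qquad
F_k^c(W)=V_k^c(W)\times_{V^c\git W}\cSpec\Q .
\end{equation}

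\subsection{A homotopy pullback}
For $m\in\M(W)$, consider the $S^W$-algebra
\[
M_m=P\bigl(S;\ S/(\alpha^{m_\alpha+1})\bigr).
\]

\begin{prop}\label{alg}
For $k=\lfloor\frac{m+1}{2}\rfloor$, there is an equivalence $V_k^c(W)\simeq\cSpec M_m$ over $V^c\git W$, natural in $m$.
\end{prop}

\begin{proof}
Fix $\alpha$ and put $R=S^{W_\alpha}$. Then $S=R\oplus\alpha R$ and $S/(\alpha)=R/\alpha^2R$. The subalgebra
\[
Q_{\alpha,j}=R\oplus\alpha^{2j+1}R\ \subseteq\ S
\]
is free over $R$, so $Q_{\alpha,j}\Lotimes_RS/(\alpha)=Q_{\alpha,j}/\alpha^2Q_{\alpha,j}$. In the diagram
\[
Q_{\alpha,j}\longrightarrow Q_{\alpha,j}/\alpha^2Q_{\alpha,j}\longleftarrow R/\alpha^2R
\]
the left map is surjective and the right map is injective. Its homotopy pullback is therefore $R+\alpha^2Q_{\alpha,j}=Q_{\alpha,j+1}$. By (S1) and induction, the tower $V^c_\bullet(W_\alpha)$ is represented by the tower of $R$-algebras $S=Q_{\alpha,0}\supset Q_{\alpha,1}\supset\cdots$. Hence $V_k^c(W)$ is represented by the homotopy fibre product of the $Q_{\alpha,k_\alpha}$ over $S$, namely
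\begin{equation}\label{star}
\holim\Bigl\{\,S\xrightarrow{\ \mathrm{diag}\ }\prod_\alpha S\longleftarrow\prod_\alpha Q_{\alpha,k_\alpha}\Bigr\},
\end{equation}
which is coconnective by its Mayer--Vietoris sequence.

A polynomial is $W_\alpha$-invariant modulo $\alpha^{m_\alpha+1}$ exactly when its component in $\alpha R$ is divisible by $\alpha^{m_\alpha+1}$. Nonzero elements of $\alpha R$ vanish to odd order along $\ker\alpha$, and the least odd integer $\ge m_\alpha+1$ is $2k_\alpha+1$. So the square
\begin{equation}\label{pinch}
\begin{tikzcd}
Q_{\alpha,k_\alpha}\ar[r]\ar[d,hook] & \bigl(S/(\alpha^{m_\alpha+1})\bigr)^{W_\alpha}\ar[d,hook]\\
S\ar[r,two heads] & S/(\alpha^{m_\alpha+1})
\end{tikzcd}
\end{equation}
is a pullback, and hence a homotopy pullback. Pasting the product of these squares to \eqref{star} identifies \eqref{star} with $M_m$. Both \eqref{star} and \eqref{pinch} are diagrams of $S^W$-algebras that are functorial in $m$.
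\end{proof}

\section{Quasi-flag manifolds}\label{S3}
We now recall the spaces of \cite[\S\S4--5]{BLR} and read off a double mapping cylinder from their definition.

\subsection{Definitions}
The vertices of the \emph{Bruhat moment graph} are the points of $W=N/T\subseteq G/T$. Its edges are the pairs $\{w,s_\beta w\}$. Equivalently, they are the cosets $e=wW_\alpha$ with $\alpha\in\R_+$, where $\beta=\pm w\alpha$. We put $m_e=m_\alpha=m_\beta$.

The edges index the one-dimensional orbits $\Orb_e$ of the complexified torus on the flag variety $G/T$, and the closure of $\Orb_e$ is the $2$-sphere $\Orb_e\cup e$ (see \cite{Ca}). A representative $\dot w\in N$ of $w$ carries $\Orb_e$ to $\Orb_{we}$. For $e=W_\alpha$, the orbit $\Orb_e$ is a copy of $\mathbb C^*$ on which $T$ acts through the character $\alpha$.

The poset $\Cc^{(m)}$ has an object $w$ for each vertex, and an object $e_\sigma$ for each edge $e$ and nonempty subset $\sigma\subseteq\{0,\dots,m_e\}$. Its arrows are $e_\sigma\to e_\tau$ for $\sigma\supseteq\tau$, and $e_\sigma\to w$ for $w\in e$. Define a diagram of $T$-spaces on $\Cc^{(m)}$ by
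\[
\cF_m(w)=\{w\},\qquad \cF_m(e_\sigma)=\textstyle\prod_{i\in\sigma}\Orb_e,
\]
with projections as maps. The group $W$ acts on $\Cc^{(m)}$ by left translation. The rule $[g,x]\mapsto[g\dot w^{-1},\dot wx]$ extends $G\times_T\cF_m$ to the Grothendieck construction $\Cc^{(m)}_{hW}$ of this action. Set
\[
F_m=\hocolim_{\Cc^{(m)}_{hW}}(G\times_T\cF_m),\qquad X_m=(F_m)_{hG}.
\]
The inclusions $\Cc^{(m)}\subseteq\Cc^{(m')}$ for $m\le m'$ make these spaces functorial in $m$.

Let $F_0'$ be defined like $F_0$, with each point $\{w\}$ replaced by the contractible subspace
\[
U_w=\{w\}\cup\bigcup_{e\ni w}\Orb_e\ \subseteq\ G/T
\]
and with the inclusions $\Orb_e\subset U_w$ as maps. Collapsing each $U_w$ gives a weak equivalence $p\colon F_0'\to F_0$, and $[g,x]\mapsto gx$ gives a $G$-map $q\colon F_0'\to G/T$. The \emph{quasi-flag manifold} is the connected $G$-space
\begin{equation}\label{plus}
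F_m^+=\hocolim\bigl\{\,G/T\xleftarrow{\ q\ }F_0'\longrightarrow F_m\bigr\},
\end{equation}
where the right map is $p$ followed by $F_0\to F_m$. In \cite[Definition~5.18]{BLR} this iterated homotopy colimit is written as a single one, over the Grothendieck construction of $*\leftarrow\Cc^{(0)}_{hW}\to\Cc^{(m)}_{hW}$. By (S5), both descriptions give the same space $X_m^+$ over $BG$, up to natural equivalence.

\subsection{A double mapping cylinder}
For $n\ge0$, let $J_{e,n}$ be the homotopy colimit of $\sigma\mapsto\prod_{i\in\sigma}\Orb_e$ over the nonempty subsets of $\{0,\dots,n-1\}$. The nerve of this poset is the barycentric subdivision of $\Delta^{n-1}$. Thus $J_{e,n}$ is obtained from $\Delta^{n-1}\times\Orb_e^n$ by forgetting the $i$-th factor wherever the $i$-th barycentric coordinate vanishes. In other words, it is the $n$-fold join of $\Orb_e$.

For $e=W_\alpha$, this join is an $N_\alpha$-space, which we denote by $J_{\alpha,n}$. Put
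\[
E_{\alpha,n}=(J_{\alpha,n})_{hT}.
\]
The spaces $\varnothing=E_{\alpha,0}\subset E_{\alpha,1}\subset\cdots$ lie over $BT$. They carry compatible free actions of $W_\alpha$ covering its action on $BT$.

\begin{prop}\label{top}
There is an equivalence of spaces over $BG$, natural in $m$,
\[
X_m\simeq\hocolim\Bigl\{\,BT\longleftarrow\coprod_\alpha E_{\alpha,m_\alpha+1}\longrightarrow\coprod_\alpha E_{\alpha,m_\alpha+1}/W_\alpha\Bigr\}.
\]
Under it, the map $BT\to X_m$ is induced by the vertex $1\in W$.
\end{prop}

\begin{proof}
The space $Z_m=\hocolim_{\Cc^{(m)}}\cF_m$ is an $N$-space under left translation. Borel constructions commute with homotopy colimits, so by (S5), $X_m$ is the homotopy orbit space of $W$ acting on $(Z_m)_{hT}$. This action covers the free action on $BT$. Hence $X_m\simeq(Z_m)_{hT}/W=(Z_m)_{hN}$.

A chain in $\Cc^{(m)}$ is either a single vertex or a chain of objects $e_\sigma$ belonging to one edge $e$, possibly followed by an endpoint of $e$. So $Z_m$ consists of the vertices, the joins $J_e=J_{e,m_e+1}$, and one cone on $J_e$ with apex $w$ for each \emph{half-edge}, that is, each pair $(w,e)$ with $w\in e$. This says that $Z_m$ is the double mapping cylinder of the $N$-maps
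\[
W\longleftarrow\coprod_{(w,e)}J_e\longrightarrow\coprod_eJ_e .
\]
As $N$-sets, the vertices form $N/T$, the half-edges $(w,wW_\alpha)$ form $\coprod_\alpha N/T$, and the edges $wW_\alpha$ form $\coprod_\alpha N/N_\alpha$. The diagram is therefore
\[
N/T\longleftarrow\coprod_\alpha N\times_TJ_{\alpha,m_\alpha+1}\longrightarrow\coprod_\alpha N\times_{N_\alpha}J_{\alpha,m_\alpha+1}.
\]
Now apply $EG\times_N(-)$. Each step commutes with the maps to $BG$ and with the inclusions for $m\le m'$.
\end{proof}

\section{Algebraic models of quasi-flag manifolds}\label{S4}
It remains to compare Propositions~\ref{alg} and~\ref{top}. We first model the spaces $E_{\alpha,n}$ and then assemble the pieces.

\subsection{Koszul models}
Since $W$ is finite, the surjection from the closed forms in $A^2(BT)$ onto $H^2(BT)=V^*$ has a $W$-equivariant linear section. This section extends to a $W$-equivariant quasi-isomorphism of algebras
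\[
\phi\colon S\longrightarrow A(BT).
\]
We fix one such $\phi$ and use it to regard every $A(E_{\alpha,n})$ as an $S$-algebra.

For $n\ge1$, let $K_{\alpha,n}=S\otimes\Lambda(y_n)$ be the Koszul algebra with $W_\alpha$-action given by
\[
\deg y_n=2n-1,\qquad dy_n=\alpha^n,\qquad s_\alpha y_n=(-1)^ny_n .
\]
The equivariant $S$-algebra maps $K_{\alpha,n+1}\to K_{\alpha,n}$, $y_{n+1}\mapsto\alpha y_n$, make these algebras into a tower.

\begin{lemma}\label{koszul}
For each $\alpha\in\R_+$, there are $W_\alpha$-equivariant quasi-isomorphisms of $S$-algebras
\[
A(E_{\alpha,n})\longleftarrow K_{\alpha,n}\longrightarrow S/(\alpha^n),\qquad n\ge1,
\]
that commute strictly with the maps of the three towers.
\end{lemma}

\begin{proof}
The right map sends $y_n$ to $0$. It is a quasi-isomorphism because $\alpha^n$ is not a zero divisor.

Write $E_n=E_{\alpha,n}$. The join $J_{\alpha,n}$ of $n$ copies of $\mathbb C^*$ deformation retracts $T$-equivariantly onto the join of the unit circles. This is the unit sphere in $\mathbb C^n$, with $T$ acting through $\alpha$ on each coordinate. So $E_n$ is equivalent to an oriented sphere bundle over $BT$ with Euler class $\pm\alpha^n$, and the Gysin sequence gives an isomorphism of $S$-algebras
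\begin{equation}\label{gysin}
H^*(E_n)\cong S/(\alpha^n).
\end{equation}
In particular, $E_n$ has no cohomology in odd degrees.

We construct forms $\theta_n\in A^{2n-1}(E_n)$ such that
\begin{equation}\label{theta}
d\theta_n=\alpha^n,\qquad s_\alpha\theta_n=(-1)^n\theta_n,\qquad \theta_n|_{E_{n-1}}=\alpha\,\theta_{n-1}.
\end{equation}
Start with $\theta_0=0$ on the empty space $E_0$, and suppose that $\theta_{n-1}$ is given. By \eqref{gysin} there is a form $\theta$ on $E_n$ with $d\theta=\alpha^n$. The form $\theta|_{E_{n-1}}-\alpha\theta_{n-1}$ is closed and of odd degree, so it equals $d\eta$ for some $\eta$. Extend $\eta$ to $E_n$ by (S2). Then $\theta'=\theta-d\eta$ satisfies the first and third conditions in \eqref{theta}. So does $(-1)^ns_\alpha\theta'$, since $s_\alpha$ multiplies both $\alpha^n$ and $\alpha\theta_{n-1}$ by $(-1)^n$. The average
\[
\theta_n=\tfrac12\bigl(\theta'+(-1)^ns_\alpha\theta'\bigr)
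\]
satisfies all three conditions.

By \eqref{theta}, the assignment $y_n\mapsto\theta_n$ defines an equivariant map of towers of $S$-algebras. On cohomology it induces an $S$-algebra endomorphism of $S/(\alpha^n)$, which must be the identity.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Put $n_\alpha=m_\alpha+1$.

\smallskip\noindent\emph{Step 1: the space $X_m$.}
By Proposition~\ref{top} and (S2), there is an equivalence of $A(BG)$-algebras, natural in $m$,
\[
A(X_m)\simeq P_m:=P\bigl(A(BT);\ A(E_{\alpha,n_\alpha})\bigr).
\]
The $A(BG)$-algebra structure of $P_m$ factors through $A(BN)=A(BT)^W$. Taking $W_\alpha$-invariants is exact over $\Q$, so $\phi$ and Lemma~\ref{koszul} give quasi-isomorphisms
\begin{equation}\label{zigzag}
P_m\longleftarrow P(S;\,K_{\alpha,n_\alpha})\longrightarrow P\bigl(S;\,S/(\alpha^{n_\alpha})\bigr)=M_m .
\end{equation}
They come from strictly commutative diagrams of $S^W$-algebras that are functorial in $m$. Here $S^W$ acts on $P_m$ through the first of the two quasi-isomorphisms
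\begin{equation}\label{base}
S^W\xrightarrow{\ \phi\ }A(BN)\longleftarrow A(BG),
\end{equation}
the second being (S3).

\smallskip\noindent\emph{Step 2: the space $X_m^+$.}
The reflection $s_\alpha$ acts trivially on $S/(\alpha)$, so the projection $M_0\to S$ is an equivalence. By Step~1, the vertex map $BT\to X_0$ is therefore a cohomology isomorphism.

Define $i\colon G/T\to F_0'$ by $gT\mapsto[g,1]\in G\times_TU_1$. Then $(pi)_{hG}$ is this vertex map and $p$ is a weak equivalence, so $i_{hG}$ is a cohomology isomorphism. Since $qi=\mathrm{id}$, the same holds for $q_{hG}$. By \eqref{plus}, the map $X_m\to X_m^+$ is a homotopy pushout of $q_{hG}$, so it too is a cohomology isomorphism. Thus
\[
A(X_m^+)\simeq A(X_m)\simeq M_m,
\]
naturally in $m$ and compatibly with \eqref{base}. Together with Proposition~\ref{alg}, this proves the second equivalence of the theorem.

\smallskip\noindent\emph{Step 3: base change.}
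Choose a point of $BT$. The spaces $\bX_m^+$ and $F_m^+$ are the pullbacks of the fibration $X_m^+\to BG$ to $BT$ and to this point. By (S4), Step~2, \eqref{zigzag} and \eqref{base},
\[
A(\bX_m^+)\simeq A(X_m^+)\Lotimes_{A(BG)}A(BT)\simeq P_m\Lotimes_{A(BN)}A(BT)\simeq M_m\Lotimes_{S^W}S .
\]
The composite $S\to A(BT)\to A(\mathrm{pt})=\Q$ preserves degrees, so it is the standard augmentation. Replacing $A(BT)$ by $A(\mathrm{pt})$ in the same chain therefore gives
\[
A(F_m^+)\simeq M_m\Lotimes_{S^W}\Q .
\]
These two algebras are coconnective, because the spaces are connected. By (S1), Proposition~\ref{alg} and \eqref{FU}, they represent $\bU_k^c(W)$ and $F_k^c(W)$. Both equivalences arise from that of Step~2 by base change along $\mathrm{pt}\to BT\to BG$. Hence they are natural in $m$ and compatible with the maps in the statement. \qed

\subsection{Consequences}
The theorem recovers the realization of $Q_k(W)$ obtained in \cite{BLR}.

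\begin{cor}
For $k=\lfloor\frac{m+1}{2}\rfloor$, there is an isomorphism of algebras $H_G^{\rm ev}(F_m^+)\cong Q_k(W)$. The odd part $H_G^{\rm odd}(F_m^+)$ is the cokernel of $S\to\bigoplus_\alpha S/Q_{\alpha,k_\alpha}$, with degrees raised by one.
\end{cor}

\begin{proof}
The algebras in \eqref{star} lie in even degrees, and $\bigcap_\alpha Q_{\alpha,k_\alpha}=Q_k(W)$. Apply the Mayer--Vietoris sequence.
\end{proof}

We end with two remarks, neither of which is needed for the proof.

\begin{remark}
The three spaces in Theorem~\ref{main} are simply connected for every connected $G$. Indeed, $E_{\alpha,n}$ is connected for $n\ge1$ and simply connected for $n\ge2$, so $E_{\alpha,1}/W_\alpha\to E_{\alpha,n}/W_\alpha$ is onto on $\pi_1$. By Proposition~\ref{top} and van Kampen's theorem, so is $X_0\to X_m$. By \eqref{plus}, $\pi_1(X_m^+)$ is then a quotient of $\pi_1(BT)=1$. The surjection $\pi_2(BT)\to\pi_2(BG)$ factors through $\pi_2(X_m^+)$. Hence the fibre $F_m^+$ is simply connected, and so is $\bX_m^+$.
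\end{remark}

\begin{remark}
The base change defining $F_k^c(W)$ cannot be performed on even cohomology alone. Take $G=SU(2)\times SU(2)$, with positive roots $x,y$, and let $m=k=1$. The algebras $S$, $Q_{x,1}$ and $Q_{y,1}$ are free over $S^W=\Q[x^2,y^2]$, on generators of degree at most $4$, $8$ and $8$ respectively. By \eqref{star} and Step~3, $H^j(F_1^+)=0$ for $j>8$. On the other hand, $Q_1(W)/(S^W_+)$ contains the nonzero class $x^3y^3$ of degree $12$. So the formula $H^{\rm ev}(F_m^+)\cong Q_k(W)/(S^W_+)$, stated in \cite[Corollary~6.6]{BLR}, fails in this example. Theorem~\ref{main} is not affected.
\end{remark}

\end{document}
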